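\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\pt}{\partial}
\newcommand{\rre}{{\mathbb R}}
\newcommand{\ttt}{{\mathbb T}}
\newcommand{\zzz}{{\mathbb Z}}
\newcommand{\nnn}{{\mathbb N}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\numberwithin{equation}{section}

\begin{document}

\title[Fourth order nonlinear Schr\"odinger type equation]
{Time Translation and a Short Proof of Well-posedness
for the Fourth Order Nonlinear Schr\"odinger Type Equation on the Torus}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of Segata's theorem that the fourth order
nonlinear Schr\"odinger type equation (4NLS) is locally well-posed in
$H^m(\ttt)$ for integers $m\ge4$. The proof uses one energy estimate,
a Lipschitz bound for differences of solutions in a lower norm.
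Applied to a solution and its time translate, this bound yields the a
priori estimate, the persistence of regularity and the continuous
dependence. Neither an energy estimate in $H^m$ nor the Bona--Smith
approximation is needed, and the argument covers every real $m\ge3$.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the Cauchy problem for the fourth order nonlinear
Schr\"odinger type equation (4NLS) on $\ttt=\rre/2\pi\zzz$,
\begin{equation}\label{4NLS}
\left\{
\begin{array}{l}
i\pt_t\psi+\pt_x^2\psi+\nu\pt_x^4\psi=\mathcal N(\psi),\\
\psi(0,x)=\phi(x),\qquad x\in\ttt.
\end{array}
\right.
\end{equation}
Here $\psi$ is complex valued,
\begin{align*}
\mathcal N(\psi)={}&\lambda_1|\psi|^2\psi+\lambda_2|\psi|^4\psi
+\lambda_3(\pt_x\psi)^2\overline\psi+\lambda_4|\pt_x\psi|^2\psi\\
&+\lambda_5\psi^2\pt_x^2\overline\psi+\lambda_6|\psi|^2\pt_x^2\psi,
\end{align*}
and $\nu\ne0$, $\lambda_1,\dots,\lambda_6$ are arbitrary real numbers.
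The equation comes from the higher order model of a vortex filament
due to Fukumoto--Moffatt \cite{FM}.

On the real line, where a local smoothing effect is available,
\eqref{4NLS} is locally well-posed in $H^s$ for $s>1/2$; see Huo--Jia
\cite{HJ} and the references in \cite{S}. The periodic problem was
solved by Segata \cite{S} in $H^m(\ttt)$ for integers $m\ge4$. His
proof uses parabolic regularization, modified energies in the spirit of
Kwon \cite{Kwon}, and the Bona--Smith approximation \cite{BS}. Onodera
\cite{O1,O2} extended the result to systems by combining gauge
transformations with a regularization of Bona--Smith type. Takamori Kato
\cite{TK} reached $H^s(\ttt)$, $s\ge1$, by two normal form reductions,
under the condition $\lambda_6=\lambda_3+\lambda_5$ or $\lambda_6=0$.
Our purpose is to give a simpler proof of Segata's theorem, with no
condition on the $\lambda_j$.

For $\sigma\in\rre$ we write $H^\sigma=H^\sigma(\ttt)$ and
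\[
\|f\|_\sigma^2=\sum_{n\in\zzz}\langle n\rangle^{2\sigma}|\hat f(n)|^2,
\qquad
\hat f(n)=\frac1{\sqrt{2\pi}}\int_\ttt f(x)e^{-inx}dx,
\]
where $\langle n\rangle=(1+n^2)^{1/2}$. We prove the following
statement. For integers $s\ge4$ it gives \cite[Theorem 1.1]{S}, and the
other values of $s$ require no extra work.

\begin{theorem}\label{main}
Let $s\ge3$ be real. For every $r>0$ there is $T=T(r)>0$ such that,
whenever $\|\phi\|_s\le r$, the problem \eqref{4NLS} has a unique
solution
\[
\psi\in C([-T,T];H^s(\ttt)).
\]
The map $\phi\mapsto\psi$ is continuous from this ball of $H^s(\ttt)$
to $C([-T,T];H^s(\ttt))$.
\end{theorem}

The obstacle is that $\mathcal N$ loses two derivatives, so the energy
has to be modified. In \cite{S} this is done three times: for the
regularized solution in $H^m$, for a difference in $H^1$, and for a
difference of Bona--Smith approximations in $H^m$. We do it once, for a
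difference in $H^k$ with $k=\lfloor s\rfloor-2$. At this level two
derivatives are to spare, and the computation applies directly to the
solutions in the theorem.

The rest follows because the equation is autonomous. The translate
$\psi(\cdot+\tau)$ is again a solution, so the difference estimate
controls $\psi(t+\tau)-\psi(t)$ by $\psi(\tau)-\phi$ in $H^k$. Since the
nonlinearity is bounded in $H^k$, translation by $\tau$ agrees with the
linear group $U(\tau)=e^{i\nu\tau\pt_x^4}$ up to an error $O(\tau)$.
Hence
\begin{equation}\label{idea}
\|U(\tau)\psi(t)-\psi(t)\|_k\le C\|U(\tau)\phi-\phi\|_k+C\tau .
\end{equation}
As $k<s<k+4$, the behavior of $\|U(\tau)f-f\|_k$ for small $\tau$
measures the $H^s$ norm of the high frequencies of $f$. Thus
\eqref{idea} bounds $\psi(t)$ in $H^s$ and also keeps its high
frequencies uniformly small. The first property gives a uniform time of
existence, and the second turns convergence in $H^k$ into convergence
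in $H^s$.

The ingredients have the following origins. The correction terms in our
energy are those of \cite[Section 4]{S}, with averaged coefficients.
Comparing an orbit with its time translate is classical for nonlinear
contraction semigroups; see D.~Br\'ezis \cite{Br} for the associated
interpolation classes. Lemma \ref{norm} is an elementary case of the
semigroup description of interpolation spaces of Lions--Peetre
\cite{LP}. For Schr\"odinger equations with power nonlinearities,
regularity in time was used in place of regularity in space by Tosio
Kato \cite{K} and, at fractional order, by Pecher \cite{P}. A general
substitute for the Bona--Smith argument is due to
Alazard--Burq--Ifrim--Tataru--Zuily \cite{ABITZ}. It requires a weak
Lipschitz bound together with a tame estimate in a stronger norm. Our
contribution is the observation that for \eqref{4NLS} the weak Lipschitz
bound alone is enough. No result of these papers is used in the proof.

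Section 2 introduces the Galerkin approximation and expresses the $H^s$
norm through $U(\tau)$. Section 3 contains the difference estimate and
derives the a priori bounds from it. Theorem \ref{main} is proved in
Section 4.

\section{Galerkin Approximation}

Throughout the paper $s\ge3$ is fixed, and
\[
k=\lfloor s\rfloor-2\ge1,\qquad \theta=\frac{s-k}4\in(0,1).
\]
All constants may depend on $s$, $\nu$ and the $\lambda_j$. We use the
embedding $H^1\subset L^\infty$ and the product estimate
\begin{equation}\label{prod}
\|fg\|_j\le C\|f\|_l\|g\|_j
\qquad(j,l\in\zzz,\ l\ge1,\ -1\le j\le l).
\end{equation}
It follows from the Leibniz rule for $j\ge0$ and by duality for $j=-1$.

Let $P_J$ be the projection onto the frequencies $|n|\le J$, with
$P_\infty$ the identity. For $0<\delta\le\infty$ define the seminorm
\[
[f]_\delta=\left(\int_0^\delta\|U(\tau)f-f\|_k^2\,
\frac{d\tau}{\tau^{1+2\theta}}\right)^{1/2}.
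\]
Clearly $[U(t)f]_\delta=[f]_\delta$ and $[P_Jf]_\delta\le[f]_\delta$.

\begin{lemma}\label{norm}
There is a constant $A$ such that, for $f\in H^s$ and $0<\delta\le1$,
\[
[f]_\delta\le A\|f\|_s,\qquad
\|f\|_s\le A\bigl([f]_\delta+\delta^{-\theta}\|f\|_k\bigr).
\]
Moreover, $[f]_\delta\to0$ as $\delta\to0$.
\end{lemma}

\begin{proof}
Rescaling $\tau$ in each Fourier mode gives
\[
[f]_\infty^2=c_0\sum_{n\in\zzz}|n|^{8\theta}\langle n\rangle^{2k}
|\hat f(n)|^2,\qquad
c_0=\int_0^\infty\frac{|e^{i\nu\tau}-1|^2}{\tau^{1+2\theta}}\,d\tau
\in(0,\infty).
\]
Since $4\theta+k=s$, the norm $[f]_\infty+\|f\|_k$ is equivalent to
$\|f\|_s$. Both inequalities now follow from
\[
[f]_\delta^2\le[f]_\infty^2\le[f]_\delta^2
+2\theta^{-1}\delta^{-2\theta}\|f\|_k^2 .
\]
The last assertion holds because $[f]_\infty$ is finite.
\end{proof}

Put $F(\psi)=\mathcal N(\psi)-\pt_x^2\psi$. For
$J\in\nnn\cup\{\infty\}$ consider
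\begin{equation}\label{gal}
\pt_t\psi=i\nu\pt_x^4\psi-iP_JF(\psi),\qquad \psi=P_J\psi .
\end{equation}
For $J=\infty$ this is the equation in \eqref{4NLS}. For finite $J$ it
is a finite dimensional ordinary differential equation with a smooth
vector field.

A \emph{solution of size $R$} on an interval $I$ is a solution
$\psi\in C(I;H^s)$ of \eqref{gal} with $\|\psi(t)\|_s\le R$ on $I$. We
write $C_R$ for constants that may depend on $R$ but not on $J$ or $I$.
By \eqref{prod}, the map $F:H^{k+2}\to H^k$ is continuous and bounded on
bounded sets. A solution of size $R$ therefore belongs to
$C^1(I;H^{k-2})$ and satisfies
$\|F(\psi)\|_k+\|\pt_t\psi\|_{k-2}\le C_R$. Together with Duhamel's
formula
\begin{equation}\label{duh}
\psi(t+h)=U(h)\psi(t)-i\int_0^hU(h-\tau)P_JF(\psi(t+\tau))\,d\tau,
\end{equation}
this gives, for $t,t+h\in I$,
\begin{equation}\label{step}
\|\psi(t+h)-U(h)\psi(t)\|_k+\|\psi(t+h)-\psi(t)\|_{k-2}\le C_R|h|.
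\end{equation}

\section{Modified Energy}

The next lemma is our only energy estimate. It will matter that the
factor $2$ in it does not depend on $R$.

\begin{lemma}\label{diff}
Let $\psi_1,\psi_2$ be solutions of size $R$, with the same $J$, on an
interval $I\ni0$. Then $w=\psi_1-\psi_2$ satisfies
\[
\|w(t)\|_k\le e^{C_R|t|}\bigl(2\|w(0)\|_k+C_R\|w(0)\|_{k-2}\bigr),
\qquad t\in I.
\]
\end{lemma}

\begin{proof}
Subscripts $x,t$ denote derivatives. Integrals without limits are taken
over $\ttt$, as duality pairings where necessary. We write $X\approx Y$
if $|X-Y|\le C_R\|w\|_k^2$.

\smallskip
\emph{The equation for $w$.}
We have $w_t=i\nu\pt_x^4w-iP_JG$ with $G=F(\psi_1)-F(\psi_2)$.
Integrating the derivative of $F$ along the segment $u=\psi_2+\mu w$,
$0\le\mu\le1$, we find
\[
G=aw_{xx}+b\bar w_{xx}+cw_x+d\bar w_x+pw+q\bar w,
\]
where, with $\rho=\int_0^1|u|^2d\mu$,
\begin{alignat*}{2}
a&=\lambda_6\rho-1,&\qquad b&=\lambda_5\int_0^1u^2\,d\mu,\\
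c&=\int_0^1(2\lambda_3\bar uu_x+\lambda_4u\bar u_x)\,d\mu,&\qquad
d&=\lambda_4\int_0^1uu_x\,d\mu,
\end{alignat*}
and $p,q$ are averages of polynomials in $u,u_x,u_{xx}$ and their
conjugates. The structure we need is that $a$ is real and that
\begin{equation}\label{struct}
(k-1)a_x+\re c=g_x,\qquad
g:=\bigl((k-1)\lambda_6+\lambda_3+\tfrac12\lambda_4\bigr)\rho .
\end{equation}
By \eqref{prod}, the following are bounded by $C_R$: $a,b,g$ in
$H^{k+2}$; $c,d$ in $H^{k+1}$; $p,q$ in $H^k$; and $b_t,g_t$ in
$H^{-1}$. In particular
\begin{equation}\label{low}
\|G\|_{k-2}\le C_R\|w\|_k,\qquad\text{and hence}\qquad
\frac d{dt}\|w\|_{k-2}^2\approx0 .
\end{equation}

Set $y=\pt_x^{k-1}w$ and $z=y_x$. Then
$z\in C(I;H^2)\cap C^1(I;H^{-2})$ and
$y,b,g\in C(I;H^3)\cap C^1(I;H^{-1})$, which justifies the
differentiations and integrations by parts below. One integration by
parts shows that
\begin{equation}\label{parts}
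\int\beta\,\bar z\bar z_x\approx0,\qquad
\int\beta\re(\bar zz_x)\approx0\qquad\text{if }\|\beta\|_2\le C_R .
\end{equation}

\smallskip
\emph{The main term.}
The Leibniz rule gives
\[
\pt_x^kG=az_{xx}+b\bar z_{xx}+(ka_x+c)z_x+(kb_x+d)\bar z_x+Q
\]
with $\|Q\|_0\le C_R\|w\|_k$. Indeed, $\pt_x^k(pw+q\bar w)$ is
controlled by \eqref{prod}. Every other term of $Q$ has at most $k$
derivatives on $w$ or $\bar w$, and at most $k$ on one of $a,b,c,d$, so
the latter factor is bounded in $L^\infty$.

As $P_Jz=z$, we have $\frac d{dt}\|z\|_0^2=2\im\int\bar z\,\pt_x^kG$.
Integrate the two second order terms by parts once. The term
$\int a|z_x|^2$ is real, so \eqref{struct} and \eqref{parts} give
\begin{equation}\label{e1}
\frac d{dt}\|z\|_0^2\approx
2\im\int g_x\bar zz_x-2\im\int b\,\bar z_x^{\,2}.
\end{equation}

\smallskip
\emph{The corrections.}
We differentiate $\int g|y|^2$ and $\re\int b\bar y^2$. The terms
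containing $g_t$ or $b_t$ are $\approx0$, because $|y|^2$ and $\bar y^2$
have $H^1$ norm at most $C\|w\|_k^2$. We may also replace $y_t$ by
$i\nu\pt_x^4y$, since by \eqref{low} and \eqref{prod}
\[
\|y_t-i\nu\pt_x^4y\|_{-1}+\|g\bar y\|_1+\|b\bar y\|_1\le C_R\|w\|_k .
\]
Finally, for $\beta=g$ or $b$,
\[
(\beta\bar y)_{xx}=\beta\bar z_x+2\beta_x\bar z+\beta_{xx}\bar y,
\qquad \|\beta_{xx}\bar y\|_1\le C_R\|w\|_k,
\]
so the integral of $\beta_{xx}\bar y$ against $z_x$ or $\bar z_x$ is
$\approx0$. Using that $g$ is real in the first line and \eqref{parts}
in the second, we obtain
\begin{align}
\frac d{dt}\int g|y|^2&\approx-2\nu\im\int(g\bar y)_{xx}z_x
\approx-4\nu\im\int g_x\bar zz_x,\label{e2}\\
\frac d{dt}\re\int b\bar y^2&\approx2\nu\im\int(b\bar y)_{xx}\bar z_x
\approx2\nu\im\int b\,\bar z_x^{\,2}.\label{e3}
\end{align}

\smallskip
\emph{Conclusion.}
By \eqref{e1}--\eqref{e3}, the quantity
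\[
E_0=\|z\|_0^2+\frac1{2\nu}\int g|y|^2+\frac1\nu\re\int b\bar y^2
\]
satisfies $dE_0/dt\approx0$. Since
$\|w\|_{k-1}^2\le\|w\|_k\|w\|_{k-2}$, there is $M=M(R)$ with
\[
\bigl|E_0-\|w\|_k^2\bigr|\le C_R\|w\|_{k-1}^2
\le\tfrac12\|w\|_k^2+M\|w\|_{k-2}^2 .
\]
Thus $E=E_0+M\|w\|_{k-2}^2$ satisfies
\[
\tfrac12\|w\|_k^2\le E\le\tfrac32\|w\|_k^2+2M\|w\|_{k-2}^2,
\]
and $|dE/dt|\le C_RE$ by \eqref{low}. Gronwall's inequality finishes the
proof.
\end{proof}

We now apply Lemma \ref{diff} to a solution and its time translate.

\begin{lemma}\label{tail}
Let $\psi$ be a solution of size $R$ on $[-T,T]$. Then, for $|t|\le T$
and $0<\delta\le T$,
\[
[\psi(t)]_\delta\le
e^{C_RT}\bigl(2[\psi(0)]_\delta+C_R\delta^{1-\theta}\bigr).
\]
\end{lemma}

\begin{proof}
Let $0<\tau\le\delta$. Put $h=-\tau$ if $t\ge0$ and $h=\tau$ if $t<0$.
Then $\psi(\cdot+h)$ and $\psi$ are both solutions of size $R$ between
the times $0$ and $t$. By \eqref{step}, Lemma \ref{diff}, and
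\eqref{step} again,
\begin{align*}
\|U(h)\psi(t)-\psi(t)\|_k
&\le\|\psi(t+h)-\psi(t)\|_k+C_R\tau\\
&\le e^{C_RT}\bigl(2\|\psi(h)-\psi(0)\|_k+C_R\tau\bigr)\\
&\le e^{C_RT}\bigl(2\|U(h)\psi(0)-\psi(0)\|_k+C_R\tau\bigr).
\end{align*}
In the second line we used $\|\psi(h)-\psi(0)\|_{k-2}\le C_R\tau$. Since
$U$ is unitary, $\|U(h)f-f\|_k=\|U(\tau)f-f\|_k$ for every $f$. Now take
the norm in $L^2((0,\delta),\tau^{-1-2\theta}d\tau)$, in which the
function $\tau$ has norm $(2-2\theta)^{-1/2}\delta^{1-\theta}$.
\end{proof}

The choice $\delta=T$ gives the a priori estimate.

\begin{lemma}\label{bound}
Let $r>0$ and $R=(5A^2+3)r$. There is $T=T(r)\in(0,1]$ with the
following property. If $\|\phi\|_s\le r$ and $J$ is finite, the solution
$\psi^J$ of \eqref{gal} with $\psi^J(0)=P_J\phi$ exists and has size $R$
on $[-T,T]$.
\end{lemma}

\begin{proof}
Suppose that $\psi^J$ has size $R$ on $[-\delta,\delta]$, where
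$0<\delta\le1$. For $|t|\le\delta$ put $f=\psi^J(t)-U(t)P_J\phi$. By
\eqref{step}, Lemma \ref{tail} and the bound $[P_J\phi]_\delta\le Ar$,
\[
\|f\|_k\le C_R\delta,\qquad
[f]_\delta\le Ar+e^{C_R\delta}\bigl(2Ar+C_R\delta^{1-\theta}\bigr).
\]
Lemma \ref{norm} therefore gives a constant $K=K(R)$ such that
\[
\|\psi^J(t)\|_s\le r+\|f\|_s
\le r+A^2r\bigl(1+2e^{K\delta}\bigr)+Ke^{K\delta}\delta^{1-\theta}.
\]
Choose $T\in(0,1]$ with $e^{KT}\le2$ and $2KT^{1-\theta}\le r$. If
$\delta\le T$, the right hand side is at most $(5A^2+2)r=R-r$.

Let $\delta^*>0$ be the supremum of all $\delta\le T$ such that $\psi^J$
exists and has size $R$ on $[-\delta,\delta]$. We have shown that
$\|\psi^J(t)\|_s\le R-r$ for $|t|<\delta^*$. As a bounded solution of an
ordinary differential equation, $\psi^J$ extends beyond $\pm\delta^*$,
and by continuity it has size $R$ on a slightly larger interval. Hence
$\delta^*=T$, and the lemma follows.
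\end{proof}

\section{Proof of Theorem \ref{main}}

It remains to establish uniqueness, existence in $C([-T,T];H^s)$, and
continuous dependence.

\subsection{Uniqueness}
Let $I$ be any interval containing $0$. Two solutions of \eqref{4NLS} in
$C(I;H^s)$ are bounded in $H^s$ on compact subintervals. If they have
the same data, they coincide by Lemma \ref{diff} with $J=\infty$.

\subsection{Existence and persistence of the solution}
Fix $r>0$, take $R$ and $T$ from Lemma \ref{bound}, and write
$\|\psi\|_{T,\sigma}=\sup_{|t|\le T}\|\psi(t)\|_\sigma$. Let
$\psi_1,\psi_2$ be solutions of size $R$ on $[-T,T]$, possibly with
different values of $J$. Applying Lemma \ref{norm} to their difference
and Lemma \ref{tail} to each of them, we get, for $0<\delta\le T$,
\begin{equation}\label{up}
\begin{split}
\|\psi_1-\psi_2\|_{T,s}\le{}&A\delta^{-\theta}\|\psi_1-\psi_2\|_{T,k}\\
&+C_R\bigl([\psi_1(0)]_\delta+[\psi_2(0)]_\delta+\delta^{1-\theta}\bigr).
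\end{split}
\end{equation}

Let $\|\phi\|_s\le r$. The functions $\psi^J$ of Lemma \ref{bound} take
values in a fixed ball of $H^s$, which is compact in $H^k$. They are
equicontinuous in $H^k$, by \eqref{step} and the inequality
$\|f\|_k^2\le\|f\|_{k-2}\|f\|_{k+2}$. By the Arzel\`a--Ascoli theorem, a
subsequence converges in $C([-T,T];H^k)$. Along this subsequence
\eqref{up} gives
\[
\limsup_{J,J'\to\infty}\|\psi^J-\psi^{J'}\|_{T,s}
\le C_R\bigl(2[\phi]_\delta+\delta^{1-\theta}\bigr),
\]
and the right hand side tends to $0$ with $\delta$. The subsequence thus
converges in $C([-T,T];H^s)$ to some $\psi$ with $\psi(0)=\phi$ and
$\|\psi\|_{T,s}\le R$. For each $t$ we have
$P_JF(\psi^J(t))\to F(\psi(t))$ in $H^k$, with a uniform bound. We may
therefore pass to the limit in \eqref{duh}, and $\psi$ solves
\eqref{4NLS}.

\subsection{Continuity of the data-to-solution map}
Let $\psi,\tilde\psi$ be the solutions just constructed for data
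$\phi,\tilde\phi$ in the ball of radius $r$. Lemmas \ref{diff} and
\ref{norm} give
\[
\|\psi-\tilde\psi\|_{T,k}\le C_R\|\phi-\tilde\phi\|_s,\qquad
[\tilde\phi]_\delta\le[\phi]_\delta+A\|\phi-\tilde\phi\|_s .
\]
Inserting these bounds in \eqref{up}, we obtain, for $0<\delta\le T$,
\[
\|\psi-\tilde\psi\|_{T,s}\le
C_R\bigl(\delta^{-\theta}\|\phi-\tilde\phi\|_s
+[\phi]_\delta+\delta^{1-\theta}\bigr).
\]
Letting first $\tilde\phi\to\phi$ in $H^s$ and then $\delta\to0$ proves
the continuity, and with it Theorem \ref{main}. \qed

\end{document}
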